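\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\fg}{\mathfrak g}\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}\newcommand{\fu}{\mathfrak u}
\newcommand{\fh}{\mathfrak h}\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}\newcommand{\fd}{\mathfrak d}
\newcommand{\cK}{\mathcal K}\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}\newcommand{\bI}{\mathbf I}
\newcommand{\palg}{\pi_{\mathrm{alg}}}\newcommand{\pu}{\pi^{\mathrm{univ}}}
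\newcommand{\fs}{\mathrm{fs}}\newcommand{\an}{\mathrm{an}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\GSp}{\mathrm{GSp}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title{The finite slope part in the crystalline representations of split reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a split reductive group over a finite extension $K$ of $\Qp$. Let $V$ be the locally analytic representation of $G(K)$ on a Hecke eigenspace of $p$-adic automorphic forms whose Galois representation is crystalline, generic and non-critical at $p$. We determine the largest subrepresentation of $V$ built from subquotients of principal series. It is a sum of copies of an explicit finite length representation which depends only on the local Galois representation. For $K=\Qp$ and $G$ with a simple factor of rank at least two, it is never all of $V$. These results rest on a hypothesis on eigenvarieties. We deduce it from the vanishing of the adjoint Selmer group for $\GL_n(K)$, and for $\GSp_4(\Qp)$ in the setting of \cite{Han}.
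\end{abstract}
\tableofcontents

\section{Introduction}

A basic expectation of the locally analytic $p$-adic Langlands program concerns the representation $V$ carried by a Hecke eigenspace of $p$-adic automorphic forms. Up to multiplicity, $V$ should depend only on the restriction $\rho_p$ at $p$ of the Galois representation. Suppose that $\rho_p$ is crystalline and generic, with regular Hodge--Tate weights. The first canonical piece of $V$ to understand is then its \emph{finite slope part} $V^{\fs}$. By this we mean the sum of all closed finite length subrepresentations whose irreducible constituents are subquotients of principal series $\Ind_B^G\delta$ with $\delta$ locally algebraic.

Breuil and Herzig \cite{BH} embedded an amalgam of principal series in $V^{\fs}$ for $\GL_n$. Hellmann, Hernandez and Schraen \cite{HHS} and Ding \cite{Ding} discovered copies of the locally algebraic representation $\palg$ outside the socle. Ding used them to build a three-layer subrepresentation $\pi_{\min}(\rho_p)$ which, for $\GL_n(\Qp)$, determines a non-critical $\rho_p$. This was extended to critical $\rho_p$ by Breuil and Ding \cite{BD}, to $\GSp_4(\Qp)$ by Han \cite{Han}, and partly to other de Rham representations by He \cite{He}. These results bound $V^{\fs}$ from below. The upper bounds that we know of concern only its first layers \cite{BHS,BD}. In this paper we compute the whole of $V^{\fs}$ when $\rho_p$ is non-critical.

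Let $G$ be split over $K$, with split maximal torus $T$ and dual Lie algebra $\check\fg$. The Frobenius eigenvalues of $\rho_p$ determine a Cartan subalgebra $\check\ft$ of $\check\fg$, and the Hodge filtration determines a Borel subalgebra $\fh$. Refinements correspond to Borel subgroups $B\supset T$, and to Borel subalgebras $\check\fb_B\supset\check\ft$. Non-criticality means that each $\check\fb_B\cap\fh$ projects isomorphically onto $\check\ft$. The inverse maps agree along the walls of the Weyl fan, so they form one piecewise linear map $\nu_\fh:\check\ft\to\fh$.

On the automorphic side, each $B$ gives a principal series $\Ind_B^G\delta_B$ with socle $\palg$. We glue the universal deformations of these principal series into one representation $\pu$. Its endomorphism ring is $\cS[[u]]$, where $\cS$ is the ring of piecewise formal functions on the fan and the variables $u$ parametrize unramified twists. Let $\pi(\fh)\subset\pu$ be the part killed by $u$ and by the coordinates of $\nu_\fh$. It has finite length. Our main result (Thm.~\ref{main}) is
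\[
V^{\fs}\simeq\pi(\fh)^{\oplus r},\qquad r=\dim\Hom_G(\palg,V).
\]
It holds for split $G$ under Hyp.~\ref{hyp}. In particular (Thm.~\ref{global}) it holds for definite unitary groups with one place above $p$, as soon as the Galois representation is absolutely irreducible over the $p$-cyclotomic tower. It also holds for $\GSp_4(\Qp)$ under the assumptions of \cite{Han}. It has the following consequences.
\begin{itemize}
\item For $\GL_n(\Qp)$, the multiplicity of $\palg$ in $\pi(\fh)$ is $(n!)^{1-o(1)}$, against $2^n-\frac{n(n+1)}2$ in the representations of \cite{Ding,BD}. For $\GL_3(\Qp)$ and $\GSp_4(\Qp)$, the length of $\pi(\fh)$ is $26$ and $51$ respectively (Prop.~\ref{mult}).
\item For $\GL_n(K)$, the representation $\pi(\fh)$ depends only on the separate filtered Frobenius modules attached to the embeddings of $K$. Ding's theorem recovers exactly these, so it cannot be improved inside $V^{\fs}$.
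\item If $K=\Qp$ and $G$ has a simple factor of rank at least two, then $V\neq V^{\fs}$ (Thm.~\ref{ss}). In this sense crystalline eigenspaces always have a supersingular part.
\end{itemize}

In \S3 we treat the Galois side. To first order, $\nu_\fh$ is the map of \cite[Lem.~3.18, Rem.~3.19]{Han}; see also the map $t_D$ of \cite{BD}.

In \S4 we construct $\pu$. Amalgamating deformed principal series and then taking the part killed by an ideal is Ding's idea, carried out in \cite{Ding} to first order. The main new step is Thm.~\ref{sat}, which gives the upper bound. For its proof we build $\pu$ one chamber at a time, locate the extensions of $\pu$ by constituents of principal series, and show that the root coordinates of $\nu_\fh$ detect all of them. Two of our tools have close precedents. Deformed versions of category $\cO$ are used in \cite{AS,HHS}, and Prop.~\ref{geom} is a low degree analogue of computations of Breuil and Qian \cite{BQ} for $\GL_n$.

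In \S5 we prove local-global compatibility.

Finally, we do not treat critical $\rho_p$. Nor do we describe $V/V^{\fs}$, which may have further constituents of principal series as subquotients.

\section{Review of structure of $G$ and notations}

\subsection{Chambers}
Let $E/\Qp$ be a finite extension containing all conjugates of $K$ and a square root of $p$. Let $G$ be a split connected reductive group over $K$, with split maximal torus $T$ of rank $l$ and Weyl group $W$. We use the same letters for groups of $K$-points, viewed as $\Qp$-analytic groups. As in \cite{OS}, assume $p>2$ if $G$ has a factor of type $B$, $C$ or $F_4$, and $p>3$ if it has a factor of type $G_2$. Put $\fg=\mathrm{Lie}(G)\otimes_{\Qp}E$, and similarly for subgroups. A root $a$ of $\fg$ is a pair formed by a root $\alpha$ of $G$ and an embedding $K\to E$. We say that $a$ lies over $\alpha$.

A \emph{chamber} is a Borel subgroup $B=TN$ containing $T$. For a simple root $\alpha$ of $B$, put $B^\alpha=s_\alpha Bs_\alpha^{-1}$. Suppose a base chamber $B_0$ has been chosen. A \emph{descent} of $B$ is a simple root $\alpha$ of $B$ such that $-\alpha$ is a root of $B_0$. A non-empty set $\Omega$ of chambers is \emph{closed} if $B^\alpha\in\Omega$ for every $B\in\Omega$ and every descent $\alpha$ of $B$. We use three standard facts.
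\begin{itemize}
\item[(C1)] One can pass from a closed set to any closed subset through closed sets, removing one chamber at a time.
\item[(C2)] A parabolic subgroup $P\supset T$ contains exactly one chamber with no descent among the roots of the Levi factor of $P$.
\item[(C3)] Let $\alpha\ne\beta$ be descents of $B$. The chambers in the group generated by $B,B^\alpha,B^\beta$ form a cycle, and lie in every closed set containing $B$.
\end{itemize}

\subsection{Characters}
Fix an irreducible algebraic representation $L$ of $\mathrm{Res}_{K/\Qp}G$ over $E$, with highest weight $\lambda_B$ for $B$. Fix a smooth character $\chi:T\to E^\times$ which is \emph{generic}: its stabilizer in $W$ is trivial and $\chi\circ\alpha^\vee\neq|\cdot|_K^{\pm1}$ for all roots $\alpha$. Let $\fd_B$ be the modulus character of $B$, and put
\[
\delta_B=\lambda_B^{-1}\chi\fd_B^{1/2},\qquad \palg=L^*\otimes(\Ind_B^G\chi\fd_B^{1/2})^\infty .
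\]
The normalized smooth principal series of $\chi$, for $G$ or a Levi subgroup, are irreducible and independent of the chamber.

Let $\Lambda$ be the completion of $\mathrm{Sym}(\ft)$ at the origin. For a deformation $\eta:T\to1+\fm_R$ of the trivial character, put $\kappa(\eta)=-d\eta\in\ft^*\otimes R$. This defines a map $\Lambda\to R$. Fix $\log p=0$. The universal deformation ring of the trivial character is then $\Lambda^+=\Lambda[[u]]$ with $u=(u_1,\dots,u_l)$. The universal character $\eta^{\mathrm{univ}}$ is the product of $t\mapsto\exp(-\log t)\in\Lambda$ and the universal unramified character, with values in $E[[u]]$.

\section{Crystalline representations and their Sen operators}

\subsection{A piecewise linear map}
Let $\check\fg$ be the Langlands dual of $\fg$, with Cartan subalgebra $\check\ft=\ft^*$ and torus $\check T$. Let $\check\fb_B\supset\check\ft$ be the Borel subalgebra whose roots are the $-a^\vee$, for $a$ a root of $\fb$. Fix a Borel subalgebra $\fh\subset\check\fg$ which is \emph{non-critical}, that is, opposite to every Borel subalgebra containing $\check\ft$. Put
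\[
\cS=\Big\{(f_B)\in\prod_B\Lambda\ :\ f_B\equiv f_{B^\alpha}\bmod (a^\vee: a\text{ over }\alpha)\text{ for all }B,\alpha\Big\},\qquad \cA=\cS[[u]].
\]
The ring $\cS$ is local and finite over the diagonal $\Lambda$.

Let $\fq$ run over the maximal parabolic subalgebras of $\fg$ which contain the Lie algebra of a chamber. Let $\omega_\fq\in\check\ft$ be the corresponding fundamental weight. Define $x_\fq\in\cS$ as follows. If $\fb\subset\fq$, then $x_{\fq,B}=a^\vee$, where $a$ is the simple root of $\fb$ outside the Levi factor of $\fq$. Otherwise $x_{\fq,B}=0$. For each $B$, the tautological element $\kappa\in\check\ft\otimes\Lambda$ equals $\kappa_Z+\sum_\fq x_{\fq,B}\,\omega_\fq$, where $\kappa_Z$ is its central component.

Let $\fh_R$ be a Borel subalgebra lifting $\fh$ to a complete local $E$-algebra $R$. For $\fb\subset\fq$, let $p_\fq(\fh_R)$ be the element of $\check\fb_B\cap\fh_R$ with $\check\ft$-component $\omega_\fq$. It is conjugate to $\omega_\fq$ under the unipotent group of $\check\fb_B$. So it differs from $\omega_\fq$ by an element of the nilradical of the parabolic subalgebra dual to $\fq$, and hence does not depend on $B$. Put
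\begin{equation}\label{nu}
\nu_\fh=\kappa_Z+\sum_\fq x_\fq\,p_\fq(\fh)\in\fh\otimes\cS .
\end{equation}
Its $B$-component is the element of $(\check\fb_B\cap\fh)\otimes\Lambda$ with $\check\ft$-component $\kappa$. We write $(\nu_\fh)$ for the ideal generated by its coordinates. This ideal contains $\fm_\Lambda$.

\begin{lem}\label{ya}
Let $y_a\in\cS$ be the coordinate of $\nu_\fh$ on the root space of $-a^\vee$. If $a$ is not a root of $\fb$, then $y_{a,B}=0$. If $a$ is a simple root of $\fb$, then $y_{a,B}\in E^\times a^\vee$.
\end{lem}
\begin{proof}
The first claim is clear. In the second case only one $\fq\supset\fb$ contributes, so $y_{a,B}=ca^\vee$ with $c\in E$. If $c=0$, the Cartan subalgebra $\check\fb_B\cap\fh$ lies in $s_a\check\fb_B$. But only one Borel subalgebra opposite to $\fh$ contains a given Cartan subalgebra of $\fh$.
\end{proof}

\subsection{Deformations}
In this subsection $G$ is $\GL_n$, or $G=\GSp_4$ and $K=\Qp$. We identify $G$ with its dual as in \cite{Ding} and \cite[\S2.4]{Han}. Let $\rho_p:\Gal_K\to G(E)$ be crystalline, with regular weights and distinct Frobenius eigenvalues in $E$. In a basis of eigenvectors, the stabilizer of the Hodge filtration is a Borel subalgebra $\fh\subset\check\fg$. We assume that it is non-critical. The chamber $B$ corresponds to the refinement whose flag has stabilizer $\check\fb_B$.

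Let $A$ be a local Artinian $E$-algebra with residue field $E$. By duality, a character $\eta':T\to1+\fm_A$ gives characters $\eta'_1,\dots,\eta'_n$ of $K^\times$, indexed by the Frobenius eigenvalues. A deformation of $\rho_p$ to $A$ is \emph{$B$-trianguline with parameter $\eta'$} if the triangulation attached to $B$ lifts to it, the graded pieces being those of $\rho_p$ twisted by the $\eta'_i$.

The next proposition gives one set of coordinates for all refinements at once. The proof is a gauge fixing in the style of Kuranishi.

\begin{prop}\label{gauge}
Let $\rho_R$ be a $G$-valued deformation of $\rho_p$ to a complete local noetherian $E$-algebra $R$ with residue field $E$. There are a character $\eta:T\to1+\fm_R$, a Borel subalgebra $\fh_R$ lifting $\fh$, and $\nu\in\fh_R$, such that for every local map $R\to A$:

(i) $\rho_A$ is de Rham if and only if $\nu_A=0$;

(ii) if $\rho_A$ is $B$-trianguline, then its parameter is $\eta_A$, and $\nu_A$ lies in $\check\fb_B\otimes A$ and has $\check\ft$-component $\kappa(\eta_A)$.
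\end{prop}
\begin{proof}
We work modulo all powers of $\fm_R$, compatibly. First let $G=\GL_n$. Put $B_e=B_{\mathrm{cris}}^{\varphi=1}$. Then $B_e\otimes\rho_p=\bigoplus W_i$ with $W_i$ of rank one over $B_e\otimes E$, and $W_{ij}=\Hom(W_j,W_i)$ has no Galois invariants for $i\neq j$. Identify $B_e\otimes\rho_R$ with $\bigoplus W_i\otimes R$. The Galois action becomes $(1+\omega(g))g$, where $\omega=(\omega_{ij})$ is a cochain with coefficients in $\fm_R$. For $i\ne j$, choose a complement $Y_{ij}$ of the coboundaries in the $E$-vector space of maps $\Gal_K\to W_{ij}$. Changing the identification step by step, we may assume $\omega_{ij}\in Y_{ij}\otimes\fm_R$.

We claim that a Galois stable flag in $B_e\otimes\rho_A$ which lifts a coordinate flag is that coordinate flag. By induction, suppose this holds modulo an ideal $J$ with $\fm_AJ=0$. The flag is then the image of the coordinate flag under $1+c$, with $c$ strictly lower triangular with coefficients in $J$. Stability gives $\omega_{ij}(g)=c_{ij}-g(c_{ij})$ below the diagonal. By the choice of $Y_{ij}$ both sides vanish. So $c_{ij}$ is invariant, hence zero.

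No non-zero continuous homomorphism $\Gal_K\to E$ is a coboundary in $B_e\otimes E$, because $H^1_e(K,E)=0$. So there is a linear projection $\mathrm{pr}$ from the space of maps $\Gal_K\to B_e\otimes E$ onto the space of such homomorphisms which kills coboundaries. Define $\eta_i$ by $\log\eta_i=\mathrm{pr}(\log(1+\omega_{ii}))$ and class field theory. If $\rho_A$ is $B$-trianguline with parameter $\eta'$, the claim shows that $1+\omega_{ii}$ is over $A$ a cocycle cohomologous to $\eta_i'$. Thus $\eta'=\eta_A$.

The free $K\otimes R$-module $D_{\mathrm{pdR}}(\rho_R)$ carries a flag lifting the Hodge flag, and Fontaine's operator $\nu$. This operator preserves the flag and satisfies (i) \cite[\S\S3.1--3.2]{BHS}. Choose $K\otimes E$-linear projections $B_{\mathrm{pdR}}\otimes W_i\to D_{\mathrm{dR}}(W_i)$. By Nakayama's lemma they identify $D_{\mathrm{pdR}}(\rho_R)$ with $\bigoplus D_{\mathrm{dR}}(W_i)\otimes R$. This defines $\fh_R$. By the claim, the flag induced by a $B$-triangulation of $\rho_A$ is a coordinate flag, so $\nu_A\in\check\fb_B\otimes A$. On a graded piece $\nu_A$ acts by the weight of $\eta'_i$ up to a universal sign \cite[\S3.3]{BHS}. We normalize $\nu$ so that (ii) holds.

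For $\GSp_4$, define $\eta$ using $\eta_1,\eta_2$ and the similitude of $\rho_R$. In the basis above, the symplectic form is $\langle x,sy\rangle$, where $\langle\,,\rangle$ is the standard form and $s\equiv1$ is self-adjoint. Change the basis by $s^{-1/2}$. Then the Hodge flag is self-dual for the standard form, and $\nu\in\mathfrak{gsp}_4(R)$. By the claim, the flag of a $B$-triangulation equals its orthogonal. So $s_A$ preserves it, and it remains a coordinate flag.
\end{proof}

\section{Locally analytic crystalline representations of $G$}

\subsection{Preliminaries and notations}
Let $\cO_B$ be the category of finitely generated $\mathrm U(\fg)\otimes\Lambda$-modules $M$ with the following properties. The action of $\fn$ is locally nilpotent, and $M=\bigoplus M_\mu$ over algebraic weights $\mu$, where $h\in\ft$ acts on $M_\mu$ as $\mu(h)+h\in\Lambda$. Define $\cO_B^+$ in the same way with $\Lambda^+$, and put $M^+=M\otimes_\Lambda\Lambda^+$. We also view objects of $\cO_B$ in $\cO^+_B$, with $u=0$.

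Let $\cX$ be the set of simple $\fg$-modules which have the infinitesimal character of $L$ and lie in $\cO_B$ for some $B$. We write $L_{\fb'}(\mu)$ for the simple module of highest weight $\mu$ for a Borel subalgebra $\fb'\supset\ft$. For $X$ in the BGG category of such a $\fb'$, put
\[
\Ext^i(M,X)=\varinjlim_k\Ext^i_\fg(M/\fm_\Lambda^kM,X).
\]
By the Artin--Rees lemma this is a $\delta$-functor in $M$. Let $X^\dagger$ be the $\ft$-finite dual of $X$. For $M$ of finite length,
\begin{equation}\label{tor}
\Ext^i_\fg(M,X)=H_i(\fg,M\otimes X^\dagger)^*.
\end{equation}
Indeed, the right side is $\Ext^i_\fg(M,\prod X_\mu)$. A strictly $\fb'$-dominant coweight acts bijectively on the cochains with values in $\prod X_\mu/\bigoplus X_\mu$, and is homotopic to zero. The spaces \eqref{tor} are finite-dimensional, by reduction to the case where $M$ is a Verma module.

\subsection{Deformed Verma modules and extensions}
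Fix $B$ and write $\lambda=\lambda_B$. Let $\Delta=\Delta_B=\mathrm U(\fg)\otimes_{\mathrm U(\fb)}\Lambda v\in\cO_B$, with $v$ of weight $\lambda$. For a simple root $a$ with root vectors $e_a,f_a$, put $n_a=\langle\lambda,a^\vee\rangle+1$ and $v_a=f_a^{n_a}v$. We have
\begin{equation}\label{sl2}
e_a^{n_a}v_a=n_a!\,a^\vee(a^\vee+1)\cdots(a^\vee+n_a-1)\,v\in\Lambda^\times a^\vee v .
\end{equation}
Here and below $a^\vee$ is viewed in $\Lambda$. So the submodule generated by $v_a$ is
\[
\cK_a=a^\vee\Delta+\Lambda\mathrm U(\fn^-)v_a.
\]
For a set $A$ of simple roots, put $\cK_A=\bigcap_{a\in A}\cK_a$ and $x_A=\prod_{a\in A}a^\vee$.

Each left ideal $\mathrm U(\fn^-)f_a^{n}$ is spanned by a subset of the canonical basis \cite[Ch.~14]{Lus}. Multiply this basis by the monomials in the simple coroots and a basis of the centre. We get a topological basis of each weight space of $\Delta$, and each $\cK_a$ is spanned by a subset of it. Hence:
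\begin{itemize}
\item[(D)] The $\cK_a$ generate a distributive lattice, and the inclusion--exclusion complexes of its members are exact.
\end{itemize}

The next lemma will be applied to Levi subalgebras in place of $\fg$.

\begin{lem}\label{levi}
Let $A\neq\emptyset$ be the set of all simple roots, and let $i\le1$.

(i) $\Ext^i(\cK_A,X)=0$ for every finite-dimensional simple $X$.

(ii) $\Ext^i(\cK_A/x_A\Delta,X)=0$ for every infinite-dimensional simple lowest weight module $X$.
\end{lem}
\begin{proof}
We may assume that $X$ has the infinitesimal character of $L$.

(i) Let $\nabla\supset L$ be the dual Verma module. By \eqref{tor}, and since $\lambda$ is the top weight, $\Ext^i(\cK_A,\nabla)=\Ext^i_\Lambda(\Lambda x_Av,E)$. So $\Ext^1(\cK_A,\nabla)=0$, and $\Hom(\cK_A,\nabla)$ is spanned by a map $\varphi_0$ with $\varphi_0(x_Av)\ne0$. We must show that $\varphi_0$ maps to a basis of $\Hom(\cK_A,\nabla/L)$.

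The weight space of $\cK_A$ of weight $s_a\cdot\lambda$ is generated by $z_a=x_{A-\{a\}}v_a$. By \eqref{sl2}, $\varphi_0(z_a)\neq0$. So $\varphi_0(z_a)$ spans the line $(\nabla/L)_{s_a\cdot\lambda}$. Fix $b\in A$. It remains to show that a map $\varphi:\cK_A\to\nabla/L$ with $\varphi(z_b)=0$ is zero.

The contravariant pairing makes $\nabla/L$ dual to the submodule of $\Delta/\fm_\Lambda\Delta$ generated by the $v_a$. So we need $\langle v_a,\varphi(z_a)\rangle=0$ for $a\neq b$. Put $m=\langle s_a\cdot\lambda,b^\vee\rangle+1$. The Verma module of highest weight $s_bs_a\cdot\lambda$ lies in that of highest weight $s_b\cdot\lambda$ \cite[Ch.~4]{Hum}. Hence $f_b^mv_a=\xi v_b$ for some $\xi\in\mathrm U(\fn^-)$. Thus $z=x_{A-\{a,b\}}f_b^mv_a$ lies in $\cK_A$. As in \eqref{sl2}, $e_b^mz\in\Lambda^\times z_a$. Finally
\[
\langle v_a,\varphi(e_b^mz)\rangle=\langle \xi v_b,\varphi(z)\rangle=\langle v_b,\varphi({}^t\xi z)\rangle=0,
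\]
because ${}^t\xi z\in\Lambda z_b$.

(ii) The weight $\lambda$ does not occur in $\cK_A/x_A\Delta$. So we may replace this module by $M=L_\fb(z\cdot\lambda)$, with $z\ne1$ in the Weyl group of $\fg$. The lowest weight of $X$ is $\mu=w_0(y\cdot\lambda)$ with $y\ne1$. Embed $X$ in the dual Verma module $X'$ of lowest weight $\mu$. As $M$ is not a constituent of $X'$, it suffices to show $\Ext^1(M,X')=0$. By \eqref{tor}, it suffices that $H_j(\fn,M)_\mu=0$ for $j\le1$. By Poincar\'e duality and \cite[Thm.~6.15]{Hum}, this space is $\Ext^{\dim\fn-j}$, in the BGG category, from the Verma module of highest weight $w_0y\cdot\lambda$ to $M$. By \cite[Thm.~6.11]{Hum} it vanishes if $\dim\fn-j>\ell(w_0y)-\ell(z)$, that is, if $j<\ell(y)+\ell(z)$.
\end{proof}

\begin{prop}\label{KA}
Let $X$ be a simple highest weight module for a Borel subalgebra $\fb'\supset\ft$. Let $A\ne\emptyset$ be a set of simple roots of $\fb$ whose negatives are roots of $\fb'$.

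(i) $\Hom(\cK_A,X)=0$.

(ii) The map $\Ext^1(\cK_A,X)\to\Ext^1(\Delta,X)$ induced by $x_A:\Delta\to\cK_A$ is injective.

(iii) If $\Ext^1(\cK_A,X)\ne0$, then $A=\{a\}$ and $X\simeq L_{s_a\fb}(\lambda+a)$.
\end{prop}
\begin{proof}
Let $\fl\oplus\fu\supset\fb$ be the parabolic subalgebra attached to $A$. Then $\Delta$ and $\cK_A$ are induced from the analogous $\fl$-modules $\Delta^\fl$ and $\cK^\fl_A$. The Borel subalgebras $\fb\cap\fl$ and $\fb'\cap\fl$ are opposite, and $\fb'\cap\fl$ acts locally finitely on $H^j(\fu,X)$. So the image of a map $\cK_A^\fl\to H^j(\fu,X)$ is finite-dimensional, hence zero by Lem.~\ref{levi}(i). The Hochschild--Serre sequence now gives (i), and
\[
\Ext^1(\cK_A,X)=\Ext^1_\fl(\cK_A^\fl,X^\fu),\qquad \Ext^1_\fl(\Delta^\fl,X^\fu)\subset\Ext^1(\Delta,X).
\]
Suppose the first group is non-zero. Then $X^\fu\ne0$, so $X$ is a highest weight module for $(\fb'\cap\fl)\oplus\fu$, and $X^\fu$ is a simple lowest weight $\fl$-module. It is infinite-dimensional by Lem.~\ref{levi}(i). So (ii) follows from Lem.~\ref{levi}(ii).

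If $A=\{a\}$, the infinitesimal character forces the lowest weight of $X^\fu$ to be $\lambda+a$, which gives (iii). In general $x_A:\Delta\to\cK_A$ factors through $\cK_a$ for every $a\in A$. By (ii), $\Ext^1(\cK_a,X)\ne0$, so $X\simeq L_{s_a\fb}(\lambda+a)$ for every $a\in A$. These modules are distinct, since $\lambda+b$ is not a weight of $L_{s_a\fb}(\lambda+a)$ for $b\ne a$.
\end{proof}

For a simple root $\alpha$ of $B$, put $\cK_\alpha=\sum_{a\text{ over }\alpha}\cK_a$. Choose a base chamber $B_0$. Let $\cK_B\subset\Delta_B$ be the intersection of the $\cK_\alpha$ over the descents $\alpha$ of $B$. Thus $\cK_{B_0}=\Delta_{B_0}$. Let $X\in\cX$ lie in $\cO_{B_0}$. We call $B$ \emph{special} for $X$ if it has exactly one descent $\alpha$, and $X\simeq L_{s_a\fb}(\lambda_B+a)$ for some $a$ over $\alpha$.

\begin{cor}\label{KB}
(i) $\Hom(\cK_B,X)$ is zero unless $B=B_0$ and $X=L$, when it is a line.

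(ii) $\Ext^1(\cK_B,X)$ is zero unless $B$ is special. In that case $a^\vee:\Delta_B\to\cK_B$ induces an injection $\Ext^1(\cK_B,X)\to\Ext^1(\Delta_B,X)$.
\end{cor}
\begin{proof}
For $B=B_0$ we have $\Ext^i(\Delta_B,X)=H^i(\fn,X)_{\lambda_B}$, and all weights of $X$ are at most $\lambda_B$. Let $B\ne B_0$. Let $A,A'$ run over the sets consisting of one root over each descent of $B$. By (D) there is an exact sequence
\[
\bigoplus\cK_{A\cup A'}\to\bigoplus\cK_A\to\cK_B\to0 .
\]
By Prop.~\ref{KA}(i), $\Hom(\cK_B,X)=0$ and $\Ext^1(\cK_B,X)$ injects into $\bigoplus\Ext^1(\cK_A,X)$. Now apply Prop.~\ref{KA}(ii) and (iii).
\end{proof}

\subsection{Principal series}
Let $M\in\cO_B^+$ have finite length. Let $N$ act on $M$ by exponentiation, and let $T$ act on $M_\mu$ by $\mu\cdot(\chi\fd_B^{1/2}\eta^{\mathrm{univ}})^{-1}$. Put
\[
\cF_B(M)=\Hom_{(\fg,B)}(M,C^{\an}(G,E)),
\]
where $(\fg,B)$ acts on functions by right translation and $G$ by left translation. We write $\cF_{B,\chi'}$ when $\chi$ is replaced by an arbitrary smooth character $\chi'$. Maps $Z\to\cF_B(M)$ correspond to $(\fg,B)$-invariant pairings $M\otimes Z\to E$ which are continuous in $Z$. For a finite-dimensional $B$-module $U$ we have $\cF_B(\mathrm U(\fg)\otimes_{\mathrm U(\fb)}U)=\Ind_B^GU^*$.

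On modules killed by $\fm_{\Lambda^+}$, this is the Orlik--Strauch functor. There it is exact, and since $\chi$ is generic it sends simple modules to irreducible representations (\cite{OS}, and \cite[\S2]{Br1} for $K\ne\Qp$). In general $\cF_B$ is left exact, so the length of $\cF_B(M)$ is at most that of $M$. Equality holds for the modules $\mathrm U(\fg)\otimes_{\mathrm U(\fb)}U$. Hence it holds for their quotients, that is, for all $M$. So $\cF_B$ is exact. For arbitrary $M\in\cO_B^+$, put $\cF_B(M)=\varinjlim\cF_B(M/\fm_{\Lambda^+}^kM)$. This is exact by the Artin--Rees lemma.

Below, $\Ext^1_G$ is taken among admissible locally analytic representations. It is extended to inductive limits in the second variable.

\begin{prop}\label{geom}
Let $B,B'$ be chambers, let $X\in\cO_{B'}$ be simple, and put $Y=\cF_{B',\chi'}(X)$.

(i) If $\chi'=\chi$, then, naturally in $M\in\cO_B$,
\[
\Hom_G(Y,\cF_B(M^+))=\Hom(M,X),\qquad\Ext^1_G(Y,\cF_B(M^+))\hookrightarrow\Ext^1(M,X).
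\]

(ii) If $\chi'\notin W\chi$ or $X\notin\cX$, then $\Ext^1_G(Y,\cF_B(X'))=0$ for all $X'\in\cX$ lying in $\cO_B$.
\end{prop}
\begin{proof}
Let $M'\in\cO_B^+$ have finite length. For admissible $Z$, put $H_i(Z)=H_i(\fg,M'\otimes Z)$, without topology. The group $B$ acts smoothly on it. Indeed, for a cycle $z$ and small $\xi\in\mathrm{Lie}(B)$, the chain $\exp(\xi)z-z$ is obtained by applying $\xi$ to the cycle $\sum_{k\ge1}\xi^{k-1}z/k!$, so it is a boundary. The $N$-coinvariants $\overline H_i(Z)$ therefore form a $\delta$-functor with values in smooth $T$-modules.

\emph{Step 1: computation of $\overline H_i(Y)$.} The space $Y$ consists of the sections of a sheaf on $G/B'$. The Chevalley--Eilenberg differential is linear over locally constant functions. So $H_i(Y)$ consists of the sections of a $B$-equivariant $l$-sheaf in the sense of \cite{BZ}, with stalks $H_i(\fg,M'\otimes Y_x)$.

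Consider the stalk $Y_1$ at the base point. A presentation of $X$ exhibits it as the kernel of a $\fg$-map between two spaces of germs of vector-valued analytic functions on the unipotent group opposite to $B'$. The polynomial germs in $Y_1$ form $X^\dagger$. Let $h\in\ft$ be a strictly $B'$-dominant cocharacter. On monomials of large degree $j$, it acts by integers of size comparable to $j$. Dividing Taylor coefficients by such integers preserves the convergence of germs. Hence $h-c$ is bijective on $Y_1/X^\dagger$ for every $c\in\mathbb Z$. So $h$ is bijective on the complex computing $H_*(\fg,M'\otimes Y_1/X^\dagger)$, which is therefore acyclic. By \eqref{tor}, the stalk of $H_i(Y)$ at the base point is $\Ext^i_\fg(M',X)^*$. Likewise, the stalk at $wB'$ is $\Ext^i_\fg(M',X^w)^*$, where $X^w$ is the conjugate of $X$ by $w\in W$.

By \cite[2.23]{BZ}, the Bruhat decomposition filters $H_i(Y)$ by the compact inductions of these stalks. In particular $H_i(Y)$ has countable dimension. The stalks are finite-dimensional and smooth, so their unipotent stabilizers act trivially. On taking $N$-coinvariants, the modulus characters cancel as in the smooth geometric lemma. So $\overline H_i(Y)^*$ has a filtration, natural in $M'$, with graded pieces
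\begin{equation}\label{pieces}
\Ext^i_\fg(M',X^w)\quad(w\in W),\qquad T\text{ acting by }\chi\,w(\chi')^{-1}\eta^{\mathrm{univ}}.
\end{equation}
These pieces are killed by $\fm_\Lambda$.

\emph{Step 2: continuity.} Let $Z$ be a successive extension of representations of the type of $Y$. We claim that every $\fg$-invariant pairing $M'\otimes Z\to E$ is continuous in $Z$. Let $U\subset M'$ be a finite-dimensional $B$-stable subspace. By Step 1 applied to $\mathrm U(\fg)\otimes_{\mathrm U(\fb)}U$, the image of $\fb\otimes U\otimes Z\to U\otimes Z$ has a complement $Q$ of countable dimension. Give $Q$ its finest locally convex topology. The surjection $(\fb\otimes U\otimes Z)\oplus Q\to U\otimes Z$ is open by \cite[Prop.~8.8]{Sch}. This proves the claim. In particular $\Hom_G(Y,\cF_B(M'))=(\overline H_0(Y)^*)^T$.

\emph{Step 3: extensions.} An extension $Z$ of $Y$ by $\cF_B(M')$ gives an exact sequence
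\[
\overline H_1(Y)\xrightarrow{\partial}\overline H_0(\cF_B(M'))\to\overline H_0(Z)\to\overline H_0(Y)\to0 .
\]
The tautological pairing is a $T$-invariant functional $\mathrm{ev}$ on the second term. By Step 2, $Z$ splits if $\mathrm{ev}$ extends invariantly to the third term. The first obstruction is $\mathrm{ev}\circ\partial\in(\overline H_1(Y)^*)^T$, which is linear in the class of $Z$. If it vanishes, the remaining obstruction lies in the smooth cohomology group $H^1(T,\overline H_0(Y)^*)$. Both are natural in $M'$. In case (ii) both groups vanish by \eqref{pieces}.

In case (i), take $M'=M_k\otimes E[u]/(u)^k$ with $M_k=M/\fm_\Lambda^kM$. As $\chi$ has trivial stabilizer, only $w=1$ contributes. So $(\overline H_i(Y)^*)^T=\Ext^i_\fg(M_k,X)$. The second obstruction lies in $\Hom(M_k,X)\otimes H^1(T,(E[u]/(u)^k)^*)$. It dies when $k$ is increased, because polynomial functions on a lattice have no higher cohomology. Passing to the limit gives (i).
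\end{proof}

By (i), for $X\in\cX$ the representation $C(X)=\cF_B(X)$ does not depend on the chamber $B$ with $X\in\cO_B$. The $C(X)$ are pairwise distinct and have only scalar endomorphisms, and $C(L)=\palg$. Consider the finite length admissible representations with constituents among the $C(X)$, and let $\cC$ be the category of their ind-objects. It has injective envelopes. Let $\bI$ be that of $\palg$.

\subsection{Parabolic inductions and the universal amalgam}
Let $P\supset B$ be a parabolic subgroup, with Levi factor $L_P\supset T$. Let $\Delta_{B,P}$ be the quotient of $\Delta_B$ by the $\cK_\alpha$, for $\alpha$ a simple root of $L_P$. Let $\Lambda_P$ be the quotient of $\Lambda$ by the coroots of $\mathrm{Lie}(L_P)\otimes E$, and put $\Lambda_P^+=\Lambda_P[[u]]$.

The module $\Delta_{B,P}$ is a generalized Verma module over $\Lambda_P$. By induction in stages, $\cF_B(\Delta_{B,P}^+)$ is induced from $P$. The inducing representation is the tensor product of three factors: an algebraic representation of $L_P$, a family of characters of $L_P$ over $\Lambda_P$, and the universal unramified deformation of the smooth principal series of $L_P$ attached to $\chi$. Only the last factor involves $B$. Its Jacquet module is a direct sum indexed by the conjugates of $\chi$, so the intertwining isomorphisms lift to it. Hence $\cF_B(\Delta_{B,P}^+)$, with its $\Lambda^+$-action, is independent of $B\subset P$ up to isomorphism.

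Its socle is $\palg$ by Prop.~\ref{geom}. The multiplicity of $\palg$ in its $\fm^k$-torsion is $\dim\Lambda_P^+/\fm^k$, where $\fm$ is the maximal ideal. The exact functor $\Hom(-,\bI)$ counts this multiplicity. So $\Hom(\cF_B(\Delta_{B,P}^+),\bI)$ is cyclic by the case $k=1$, and is then free of rank one over $\Lambda_P^+$. A generator is an embedding. Let $I_P\subset\bI$ be its image. Then $I_P$ depends only on $P$, and
\begin{equation}\label{endP}
\Hom(I_P,\bI)=\End(I_P)=\Lambda_P^+ .
\end{equation}
For $P\subset P'$ we have $I_{P'}\subset I_P$, compatibly with $\Lambda^+$. For a set $\Omega$ of chambers put $I_\Omega=\sum_{B\in\Omega}I_B$. Let $\pu\subset\bI$ be the sum of all the $I_B$.

\begin{prop}\label{shell}
(i) Choose any base chamber. If $B\in\Omega$, and $\Omega$ and $\Omega-\{B\}$ are closed, then $I_B\to I_\Omega/I_{\Omega-\{B\}}$ identifies the target with the quotient $\cF_B(\cK_B^+)$ of $I_B=\cF_B(\Delta_B^+)$.

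(ii) $\Hom(\pu,\bI)=\End(\pu)=\cA$, where $\cA$ acts on $I_B$ through its $B$-component.
\end{prop}
\begin{proof}
Write $P_\alpha$ for the group generated by $B$ and $B^\alpha$, and $P_{\alpha\beta}$ for that generated by $P_\alpha$ and $P_\beta$. Let $I'_\Omega$ be the quotient of $\bigoplus_{B\in\Omega}I_B$ which identifies the two copies of $I_{P_\alpha}$ whenever $B,B^\alpha\in\Omega$. We first prove (i) for $I'$.

For each descent $\alpha$ of $B$ there is a map $I_{P_\alpha}\subset I_{B^\alpha}\to I'_{\Omega-\{B\}}$. By (C3), the maps for $\alpha$ and $\beta$ agree on $I_{P_\alpha}\cap I_{P_\beta}=I_{P_{\alpha\beta}}$. By (D), they extend to the sum $\partial I_B\subset I_B$ of these $I_{P_\alpha}$. Thus $I'_\Omega$ is the pushout of $I_B$ and $I'_{\Omega-\{B\}}$ along $\partial I_B$. It contains $I'_{\Omega-\{B\}}$, with quotient $I_B/\partial I_B=\cF_B(\cK_B^+)$.

Let $I'$ be the amalgam over all chambers. It does not depend on a base chamber. Given $X\in\cX$, choose $B_0$ with $X\in\cO_{B_0}$. By (C1), Cor.~\ref{KB}(i) and Prop.~\ref{geom}, $\Hom(C(X),I')=\Hom(C(X),I_{B_0})$. So $I'$ has socle $\palg$, and $I'\to\pu$ is an isomorphism. This proves (i). Part (ii) follows from the definition of $I'$ and \eqref{endP}.
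\end{proof}

\subsection{Construction and properties}
Let $\fa_\fh\subset\cA$ be the ideal generated by $u$ and $(\nu_\fh)$. Define
\[
\pi(\fh)=\pu[\fa_\fh].
\]
As $\fa_\fh\supset\fm_{\Lambda^+}$, Prop.~\ref{shell} filters $\pi(\fh)$ by subrepresentations of the $\cF_B(\cK_B/\fm_\Lambda\cK_B)$. So it has finite length. It contains $I_B[\fa_\fh]=\Ind_B^G\delta_B$ for every $B$.

The ideal $\fa_\fh$, and hence $\pi(\fh)$, depends only on the $\check T(E)$-orbit of $\fh$. For $\GL_n(K)$, this orbit amounts to the isomorphism classes of the filtered Frobenius modules attached to the individual embeddings of $K$.

\begin{thm}\label{sat}
For every $X\in\cX$, the map $\Ext^1_G(C(X),\pi(\fh))\to\Ext^1_G(C(X),\pu)$ is zero.
\end{thm}
\begin{proof}
Put $C=C(X)$, and choose the base chamber $B_0$ with $X\in\cO_{B_0}$. By Cor.~\ref{KB} and Prop.~\ref{geom}, $\Ext^1_G(C,\cF_B(\cK_B^+))=0$ unless $B$ is special for $X$. If no chamber is special, then $\Ext^1_G(C,\pu)=0$ by Prop.~\ref{shell}. So assume that special chambers exist.

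Put $\Omega_0=\{B:X\in\cO_B\}$. Let $B$ be special, with descent $\alpha$ and root $a$. The weight $\lambda_B+a$ is dominant for every simple root of $s_a\fb$ except $-a$. So the root vectors acting locally finitely on $X$ are those of the maximal parabolic subalgebra which contains $s_a\fb$ and does not have the root $a$. Hence $\Omega_0$ is the set of chambers in a maximal parabolic subgroup $P$, where $B^\alpha\subset P$ and $\alpha$ is not a root of $P$. The group $P$ depends only on $X$, and contains $B_0$. It follows that $\Omega_0$ is closed and contains no special chamber. It stays closed when any special chambers are added to it.

We claim that $\alpha$ is not a root of any other special chamber $B_1$. The only root of $B_1$ outside $P$ is its descent. So if $\alpha$ is a root of $B_1$, it is the descent of $B_1$. Then $B$ and $B_1$ lie in $s_\alpha Ps_\alpha^{-1}$, and neither has a descent in the Levi factor. By (C2), $B_1=B$.

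Let $\xi\in\Ext^1_G(C,\pu)$ be a non-zero class coming from $\pi(\fh)$. By (C1) and Prop.~\ref{shell}, it comes from some $\xi'\in\Ext^1_G(C,I_\Omega)$, where $\Omega$ is the union of $\Omega_0$ and a set of special chambers. Choose $\Omega$ minimal. As $\Ext^1_G(C,I_{\Omega_0})=0$, the set $\Omega$ contains a special chamber $B$, with root $a$. By minimality, the image $\bar\xi$ of $\xi'$ in $\Ext^1_G(C,\cF_B(\cK_B^+))$ is non-zero.

Put $I^\circ=\sum_{B'\notin\Omega_0}I_{B'}$. By Lem.~\ref{ya}, $y_a$ kills $I_{\Omega_0}$, so it defines a map $y_a:\pu\to I^\circ$. This map kills $\pi(\fh)$. Therefore
\[
(y_a)_*\xi=0\quad\text{in }\Ext^1_G(C,I^\circ).
\]
By the claim and Lem.~\ref{ya}, $y_a$ also kills $I_{\Omega-\{B\}}$. Up to a non-zero scalar, its restriction to $I_\Omega$ is thus the composite
\[
I_\Omega\to\cF_B(\cK_B^+)\xrightarrow{\cF_B(a^\vee)}I_B\subset I^\circ .
\]
The middle map is injective on $\Ext^1_G(C,-)$, by Cor.~\ref{KB}(ii) and the naturality in Prop.~\ref{geom}. So is the last map, because $C$ is not a constituent of $I^\circ$. Hence $\bar\xi=0$, a contradiction.
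\end{proof}

\begin{prop}\label{mult}
The multiplicity of $\palg$ in $\pi(\fh)$ is $e(\fh)=\dim_E\cS/(\nu_\fh)$. Suppose $K=\Qp$.

(i) If $G$ has a simple factor of rank at least two, then $e(\fh)>1$.

(ii) For $\GL_n$ and every $k\ge1$,
\[
(k+1)^n-\big(\tbinom n2+n+1\big)k^n\le e(\fh)\le n!.
\]
In particular $e(\fh)=(n!)^{1-o(1)}$ as $n\to\infty$.

(iii) For $\GL_3$, $e(\fh)=2$ and $\pi(\fh)$ has length $26$. For $\GSp_4$, $e(\fh)=3$ and $\pi(\fh)$ has length $51$.
\end{prop}
\begin{proof}
By exactness and Prop.~\ref{shell}(ii), $\Hom(\pi(\fh),\bI)=\cA/\fa_\fh=\cS/(\nu_\fh)$.

Let $K=\Qp$. Then $\cS/\fm_\Lambda\cS$ is the cohomology ring of the toric variety of the Weyl fan, with degrees halved \cite{Bri}. The ring $\cS/(\nu_\fh)$ is its quotient by at most $\dim\fn$ elements of degree one.

(i) The degree one part of the cohomology has dimension the number of rays of the fan minus the semisimple rank. In type $A_j$ there are $2^{j+1}-2$ rays. In the other irreducible types every root spans a ray. So this dimension exceeds $\dim\fn$ unless all simple factors have rank one.

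(ii) The Betti numbers are the Eulerian numbers $A(n,k)$, whose sum is $n!$. Worpitzky's identity gives $(k+1)^n-(n+1)k^n\le A(n,k)\le(k+1)^n$. Now use $e(\fh)\ge A(n,k)-\binom n2A(n,k-1)$. For the last claim take $k=\lfloor n/(3\log n)\rfloor$.

(iii) There are $2m$ chambers, with $m=3$ or $4$. The Betti numbers are $1,2m-2,1$. The spaces $\check\fb_B\cap\fh$ span $\fh$ (\cite[\S1]{BD}, \cite[Rem.~3.20]{Han}), so we divide by $m$ independent elements of degree one. By Poincar\'e duality they kill the top degree. So $e(\fh)=m-1$.

For each $1\le j\le m$ there are $2m$ modules $X=L_\fb(y\cdot\lambda_B)$ with $\ell(y)=j$. Each has multiplicity one in the Verma module. Let $\bI_X$ be the injective envelope of $C(X)$, and put $\Phi=\Hom(\pu,\bI_X)$. The multiplicity of $C(X)$ in $\pi(\fh)$ is $\dim\Phi/\fa_\fh\Phi$, and $\Phi$ is computed as in Prop.~\ref{shell}(ii).
\begin{itemize}
\item If $j=m$, then $C(X)$ occurs in one $I_B$. So $\Phi=\Lambda^+$ and the multiplicity is $1$.
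\item If $1<j<m$, then it occurs in two $I_B$ and in no other $I_P$. So $\Phi=\Lambda^+\oplus\Lambda^+$ and the multiplicity is $2$.
\item If $j=1$, then it occurs in two adjacent $I_B$ and in their common $I_P$. So $\Phi=\Lambda^+\times_{\Lambda_P^+}\Lambda^+$. The maximal ideal of this ring is generated by $u$, $\kappa_Z$ and three $x_\fq$. The three $p_\fq(\fh)$ are independent by Lem.~\ref{ya}, so the multiplicity is $1$.
\end{itemize}
The length is therefore $(m-1)(4m+1)$.
\end{proof}

\section{Global theory: local-global compatibility}

\subsection{The finite slope part}
Let $\widehat\Pi$ be an admissible unitary Banach representation of $G$ over $E$. Let $\mathbb T$ be a noetherian commutative $E$-algebra acting on it by continuous $G$-endomorphisms. Let $\fm\subset\mathbb T$ be a maximal ideal with residue field $E$, and let $R$ be the completion of $\mathbb T$ at $\fm$. Put
\[
V=\widehat\Pi[\fm]^{\an},\qquad\Pi=\bigcup_k\widehat\Pi[\fm^k]^{\an}.
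\]
Define $V^{\fs}$ and $\Pi^{\fs}$ as in the introduction. Let $J^B$ be Emerton's Jacquet functor \cite{Em1} for the Borel subgroup opposite to $B$, twisted so that $U\subset J^B(\Ind_B^GU)$. For a complete local ring $A$, put $A^\vee=\varinjlim(A/\fm_A^k)^*$.

\begin{hyp}\label{hyp}
There are a character $\eta:T\to1+\fm_R$, a Borel subalgebra $\fh_R$ lifting $\fh$, an element $\nu\in\fh_R$, and ideals $\mathfrak i_B\subset R$, such that the following hold for every chamber $B$.

(i) Every locally algebraic eigencharacter of $J^B(V)$ is of the form $\lambda_B^{-1}w(\chi)\fd_B^{1/2}$ with $w\in W$.

(ii) The coordinates of $\nu$ generate $\fm_R$.

(iii) The map $\Lambda\to R/\mathfrak i_B$ given by $\kappa(\eta)$ is bijective. Modulo $\mathfrak i_B$, the element $\nu$ lies in $\check\fb_B$ and has $\check\ft$-component $\kappa(\eta)$.

(iv) The generalized $\delta_B$-eigenspace of $J^B(\Pi)$ is $((R/\mathfrak i_B)^\vee)^{r_B}$ for some $r_B\ge1$, with $T$ acting by $\delta_B\eta$.
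\end{hyp}

We assume this hypothesis throughout this subsection. Let $\theta_B:R\to\Lambda$ be the retraction given by (iii).

\begin{lem}\label{theta}
The $\theta_B$ define a map $\theta:R\to\cS$, and $\theta(\fm_R)\cS=(\nu_\fh)$.
\end{lem}
\begin{proof}
View $R$ as a $\Lambda$-algebra through $\kappa(\eta)$. Put $\nu_B=\kappa_Z+\sum_\fq x_{\fq,B}\,p_\fq(\fh_R)\in\fh_R$. By (iii), the coordinates of $\nu-\nu_B$ lie in $\mathfrak i_B$. By (ii), the quotient of $R$ by these coordinates is a quotient of $\Lambda$. So they generate $\mathfrak i_B$. Now $\nu_B$ and $\nu_{B^\alpha}$ are congruent modulo the coroots over $\alpha$. Hence so are $\theta_B$ and $\theta_{B^\alpha}$, which gives $\theta$.

We have $\theta(\nu)=\kappa_Z+\sum_\fq x_\fq\,\theta(p_\fq(\fh_R))$. The coordinates of $\theta(\nu)$ generate $\mathfrak j=\theta(\fm_R)\cS$. By \eqref{nu}, $\theta(\nu)\equiv\nu_\fh$ modulo $\fm_\cS\mathfrak j$. Nakayama's lemma gives $\mathfrak j=(\nu_\fh)$.
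\end{proof}

The character $\eta$ defines a map $\Lambda^+\to R$. Let $\fc\subset\cA$ be the ideal generated by the $l$ elements $u_j-\theta(\eta(u_j))$. Then $\cA/\fc=\cS$, and Lem.~\ref{theta} gives
\begin{equation}\label{ideal}
\fc+\theta(\fm_R)\cA=\fa_\fh .
\end{equation}

\begin{lem}\label{adj}
There is a $G\times R$-equivariant injection $I_B[\fc]^{r_B}\hookrightarrow\Pi$, where $R$ acts on the source through $\theta_B$.
\end{lem}
\begin{proof}
Let $U_k=(\Lambda/\fm_\Lambda^k)^*$, with $T$ acting by $\delta_B\theta_B(\eta)$. Then $I_B[\fc]=\bigcup_k\Ind_B^GU_k$. Let $\overline B=T\overline N$ be opposite to $B$, and consider the natural map
\[
\gamma_k:\mathrm U(\fg)\otimes_{\mathrm U(\overline\fb)}U_k\to C^{\mathrm{pol}}(\overline N,U_k).
\]
Let $I(U_k)\subset\Ind_B^GU_k$ be the closed subrepresentation generated by $C_c^\infty(\overline N,U_k)$. By \cite[Thm.~3.5.6]{Em1}, a $T$-map $U_k\to J^B(\widehat\Pi[\fm^k]^{\an})$ corresponds to a $(\fg,\overline B)$-map
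\[
\big(\mathrm U(\fg)\otimes_{\mathrm U(\overline\fb)}U_k\big)\otimes C_c^\infty(\overline N)\to\widehat\Pi[\fm^k]^{\an}.
\]
By \cite[Thm.~0.13]{Em2}, it comes from a unique $G$-map on $I(U_k)$ provided that it kills $\ker\gamma_k\otimes C_c^\infty(\overline N)$.

This condition always holds, by the argument of \cite[Lem.~4.11]{Di19}. Otherwise, take a minimal submodule of $\ker\gamma_k$ on which the map is non-zero. The map factors through a simple quotient of this submodule. Its highest weight is not $-\lambda_B$, since that weight does not occur in $\ker\gamma_k$. The highest weight line then gives an eigencharacter of $J^B(\Pi)$, hence of $J^B(V)$, which (i) excludes.

So (iv) gives compatible $R$-equivariant maps $I(U_k)^{r_B}\to\Pi$. They are injective on the socle $\palg^{r_B}$, hence injective.

It remains to see that $\bigcup I(U_k)=\bigcup\Ind_B^GU_k$. On each generalized weight space, $\varinjlim\gamma_k$ is given by a square matrix over $\Lambda$ acting on a power of $\Lambda^\vee$. Its determinant is non-zero, because generic Verma modules are simple. As $\Lambda^\vee$ is divisible, $\varinjlim\gamma_k$ is surjective. The $\fg$-module $C^{\mathrm{pol}}(\overline N,U_k)$ has finite length, so it lies in the image of some $\gamma_{k'}$. Then $I(U_{k'})$ contains all compactly supported locally polynomial functions $\overline N\to U_k$. Their $G$-translates span a dense subspace of $\Ind_B^GU_k$.
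\end{proof}

\begin{lem}\label{block}
The number $r=r_B$ is independent of $B$. The representation $\Pi^{\fs}$ lies in $\cC$ and has socle $\palg^{r}$.
\end{lem}
\begin{proof}
Let $X=L_\fb(\mu)$ with $\mu$ algebraic, and let $\nabla\supset X$ be the dual Verma module. By \cite[Thm.~4.3]{Br2}, maps $\cF_{B,\chi'}(\nabla)\to\Pi$ correspond to eigenvectors in $J^B(\Pi)$ for $\mu^{-1}\chi'\fd_B^{1/2}$. The representation $Y=\cF_{B,\chi'}(X)$ is a quotient of $\cF_{B,\chi'}(\nabla)$. So by (i), a non-zero map $Y\to\Pi$ exists only if $Y\simeq\palg$.

An irreducible subquotient of a smooth principal series is a quotient of a Weyl conjugate of that principal series. So by \cite{OS}, every irreducible constituent $C$ of $\Pi^{\fs}$ is a quotient of some such $Y$. Suppose that $C\notin\cC$ embeds in $\Pi^{\fs}/Z$, with $Z\in\cC$ of finite length. By Prop.~\ref{geom}(ii), $\Ext^1_G(Y,Z)=0$. So $Y\to C$ lifts to $\Pi$, a contradiction. Hence $\Pi^{\fs}\in\cC$, and its socle is $\palg$-isotypic.

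The space $\Hom_G(\palg,\Pi)$ embeds in the $\delta_B$-eigenspace of $J^B(\Pi)$, which has dimension $r_B$ by (iii) and (iv). Lem.~\ref{adj} gives the opposite inequality.
\end{proof}

\begin{thm}\label{main}
Under Hyp.~\ref{hyp}, $V^{\fs}\simeq\pi(\fh)^{\oplus r}$.
\end{thm}
\begin{proof}
By Lem.~\ref{block} we may view $\Pi^{\fs}$ inside $\bI^r$. By \eqref{endP} and the injectivity of $\bI$, the embedding of Lem.~\ref{adj} is given by a matrix over $\Lambda^+$. This matrix is invertible, as one sees on the socle. So $\Pi^{\fs}$ contains $I_B[\fc]^r$, and $R$ acts on this subspace through $\theta_B$.

We have $\sum_BI_B[\fc]=\pu[\fc]$. Indeed, the map $I_B[\fc]\to\cF_B(\cK_B^+)[\fc]$ comes from $\cK_B^+/\fc\to\Delta_B^+/\fc$, which is the inclusion $\cK_B\subset\Delta_B$. So it is surjective, and the equality follows from Prop.~\ref{shell}(i) by induction. Thus $\Pi^{\fs}$ contains $\pu[\fc]^r$, with $R$ acting through $\theta$.

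We claim that $\Pi^{\fs}\cap(\pu)^r=\pu[\fc]^r$. The generators of $\fc$ embed $\pu/\pu[\fc]$ in $(\pu)^l$, so its socle has length at most $l$. Let $\widetilde\pi\subset I_G$ be the part killed by $\fm_\Lambda$ and $(u)^2$. It is a locally algebraic extension of $\palg^l$ by $\palg$, and $\widetilde\pi[\fc]=\palg$. So $\widetilde\pi$ maps onto the socle of $\pu/\pu[\fc]$. If the claim failed, $\Pi$ would therefore contain a subrepresentation of $\widetilde\pi^r$ of length $r+1$. Its Jacquet module has a generalized $\delta_B$-eigenspace of dimension $r+1$, on which $\ft$ acts by scalars. This contradicts (iii) and (iv).

By the claim and \eqref{ideal},
\[
V^{\fs}\cap(\pu)^r=\pi(\fh)^r .
\]
Suppose $V^{\fs}\ne\pi(\fh)^r$. Then $V^{\fs}$ contains an extension $Z$ of some $C(X)$ by $\pi(\fh)^r$. The pushout of $Z$ to $(\pu)^r$ is $Z+(\pu)^r\subset\bI^r$. It is not split, because $(\pu)^r$ contains the socle of $\bI^r$. This contradicts Thm.~\ref{sat}.
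\end{proof}

The next proof uses a form of miracle flatness; compare \cite{GN}.

\begin{thm}\label{ss}
Assume Hyp.~\ref{hyp}. Suppose that $K=\Qp$, that $G$ has a simple factor of rank at least two, and that $\widehat\Pi^*$ is projective over $E[[H]]=\cO_E[[H]][1/p]$ for a compact open subgroup $H$. Then $V\neq V^{\fs}$.
\end{thm}
\begin{proof}
Suppose $V=\pi(\fh)^r$. Put $d=\dim\fb$ and $M=\widehat\Pi^*$. We use two facts. First, $E[[H]]$ is Auslander regular, the distribution algebra $D(H)$ is faithfully flat over it, and $V^*=D(H)\otimes M/\fm M$ \cite{ST}. Second, the canonical dimension of $C(X)$ is the Gelfand--Kirillov dimension of $X$ \cite{SS}. So $C(X)^*$ has grade $d$ if $X$ is a Verma module, and grade greater than $d$ otherwise. Hence $M/\fm M$ has grade at least $d$.

By (ii), $\fm\mathbb T_\fm$ is generated by $d$ elements of $\mathbb T$. Let $Q_\bullet$ be their Koszul complex on $M_\fm$. It is a complex of flat $E[[H]]$-modules of length $d$. Its homology $H_i$ is killed by $\fm$, and is a direct summand of the Koszul homology of $M$. By the Artin--Rees lemma for central ideals, $H_i$ is a subquotient of a finite sum of modules $M/\fm^kM$. So it has grade at least $d$. Therefore
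\[
R\Hom(H_i,Q_\bullet)=R\Hom(H_i,E[[H]])\otimes Q_\bullet
\]
has no cohomology in negative degrees. For the largest $i$ with $H_i\ne0$, it has cohomology in degree $-i$. So $i=0$. Thus $M/\fm M$, and hence $V^*$, has a resolution of length $d$ by finitely generated projective modules. It follows that $V^*$ has no non-zero coadmissible submodule of grade greater than $d$.

Now consider $Z=\pi(\fh)/\sum_B\Ind_B^G\delta_B$. The sum contains $\palg$ only once, so $Z\ne0$ by Prop.~\ref{mult}(i). A simple Verma module $X\in\cX$ lies in $\cO_B$ for only one $B$. So $C(X)$ does not occur in $\pu/I_B$, which contains $\pi(\fh)/\Ind_B^G\delta_B$. Thus $Z^*$ is a non-zero submodule of $V^*$ of grade greater than $d$, a contradiction.
\end{proof}

\subsection{$p$-adic automorphic representations and eigenvarieties}
We consider two settings.
\begin{itemize}
\item[(a)] Let $F/F^+$ be a CM extension such that $F^+$ has one place $\wp$ above $p$, which splits in $F$. Take a definite unitary group attached to $F/F^+$ whose group at $\wp$ is $G=\GL_n(K)$, with $K=F^+_\wp$.
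\item[(b)] Take the definite form of $\GSp_4$ of \cite[\S5]{Han}, with $p$ odd and split in the imaginary quadratic field $F$. Then $G=\GSp_4(\Qp)$. As there, assume the existence of Galois representations with local-global compatibility \cite[Conj.~5.3]{Han}.
\end{itemize}
Let $\widehat\Pi=\widehat S(U^p,E)$ be the space of $p$-adic automorphic forms of a sufficiently small tame level, as in \cite[\S4.2.2]{Ding} and \cite[\S5.2]{Han}. Its dual is free over $E[[H]]$ for small $H$. Let $\mathbb T$ be the completed Hecke algebra, with $p$ inverted. Let $\fm$ correspond to an absolutely irreducible $\rho:\Gal_F\to G(E)$. Assume that $V$ has non-zero locally algebraic vectors, and that $\rho_p$ is crystalline, generic and non-critical. The locally algebraic vectors determine $L$ and $\chi$, and $\rho_p$ determines $\fh$.

By the theory of determinants \cite{Che}, $\mathbb T$ is noetherian, and $R$ is a quotient of the universal ring of conjugate self-dual $G$-valued deformations of $\rho$, unramified outside $p$ and the level. Consider the following condition.
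\begin{itemize}
\item[(S)] Every such deformation to $E[\epsilon]/(\epsilon^2)$ which is de Rham at $p$ is trivial.
\end{itemize}
In case (b) this is \cite[Hyp.~5.13]{Han}. In case (a) it is the vanishing of the adjoint Bloch--Kato Selmer group (see \cite{All}). Thorne \cite[Thm.~A]{Tho} proved this vanishing whenever $\rho|_{\Gal_{F(\zeta_{p^\infty})}}$ is absolutely irreducible.

We recall three properties of the eigenvariety of $\widehat\Pi$. For (a), see \cite[\S4.2.2]{Ding}, which builds on \cite{Br2,KPX}. For (b), see \cite[Prop.~5.7, Prop.~5.12, and $(*)$ in the proof of Prop.~5.15]{Han}. We use conjugation by $W$ to identify the Jacquet modules for different chambers.
\begin{itemize}
\item[(E1)] The eigenvariety is equidimensional of dimension $\dim\ft$. The coherent sheaf defined by the dual of the Jacquet module is Cohen--Macaulay on it.
\item[(E2)] Its points above $\fm$ are exactly the classical points $y_B$ given by the characters $\delta_B$.
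\item[(E3)] Let $O_B$ be the completed local ring at $y_B$, and let $\delta_B\eta_B:T\to O_B^\times$ be the universal character. Over each Artinian quotient of $O_B$, the deformation of $\rho_p$ given by $R\to O_B$ is $B$-trianguline with parameter $\eta_B$.
\end{itemize}

\begin{thm}\label{global}
In cases (a) and (b), assume (S). Then Hyp.~\ref{hyp} holds. Hence
\[
\big(\widehat S(U^p,E)[\fm]^{\an}\big)^{\fs}\simeq\pi(\fh)^{\oplus r}.
\]
In particular the finite slope part has finite length and, up to multiplicity, depends only on $\rho_p$. For $\GL_n(\Qp)$ with $n\ge3$, and for $\GSp_4(\Qp)$, it is a proper subrepresentation of $\widehat S(U^p,E)[\fm]^{\an}$.
\end{thm}
\begin{proof}
Take $\eta$, $\fh_R$ and $\nu$ from Prop.~\ref{gauge}, and let $\mathfrak i_B$ be the kernel of $R\to O_B$. Condition (i) follows from (E2). By Prop.~\ref{gauge}(i) and (S), the quotient of $R$ by the coordinates of $\nu$ has zero tangent space. This gives (ii).

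By (E3) and Prop.~\ref{gauge}(ii), $\eta_B$ is the image of $\eta$. The ring $O_B$ is topologically generated by the images of $\mathbb T$ and $T$, so $R/\mathfrak i_B=O_B$. Again by Prop.~\ref{gauge}(ii), the image of $\nu$ lies in $\check\fb_B\cap\fh_R$ and has $\check\ft$-component $\kappa(\eta)$. So its coordinates lie in $\fm_\Lambda O_B$. By (ii), $\Lambda\to O_B$ is then surjective. It is bijective by the dimension in (E1). This gives (iii).

A Cohen--Macaulay module of full support over the regular local ring $O_B$ is free. So (E1) gives (iv). Now apply Thm.~\ref{main} and Thm.~\ref{ss}.
\end{proof}

\end{document}
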